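\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Subgroups of prime order and Serre's conjecture]{Subgroups of prime order and the strong form of Serre's conjecture over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

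\begin{abstract}
Let $F$ be a number field, and let $\rho$ be a semisimple representation of its absolute Galois group in ${\rm SL}_2(\overline{\mathbb{F}}_2)$ with solvable image. We prove the strong form of Serre's modularity conjecture for $\rho$. It is attached to a Hecke eigenclass in the cohomology, with trivial coefficients, of the congruence subgroups of type $\Gamma_0(\fn)$ in ${\rm PGL}_2(F)$, where $\fn$ is the Serre conductor of $\rho$ multiplied by the primes above $2$ at which $\rho$ is tr\`es ramifi\'ee. There is no hypothesis on $F$ or on the ramification of $\rho$. If $\rho$ is irreducible, the class can be found at or below the middle degree, and in degree one when $F$ is imaginary quadratic. It follows that every elliptic curve over every number field is modular modulo $2$ at a level dividing its conductor. Under a local condition, we prove the corresponding result for odd $p$ and representations induced from $F(\zeta_p)$. The proofs use Atkin--Lehner involutions and Quillen's stratification theorem.
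\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a number field with absolute Galois group $\Gal_F$, and let $\rho:\Gal_F\rightarrow{\rm GL}_2(\overline{\mathbb{F}}_p)$ be continuous, irreducible and odd. The weak form of Serre's conjecture asserts that $\rho$ is attached to a Hecke eigenclass in the mod-$p$ cohomology of some congruence subgroup. The strong form also prescribes the level and the weight. For $F=\mathbb{Q}$ it was formulated in \cite{Ser87} and proved by Khare--Wintenberger and Kisin (\cite{KW09}, \cite{Kis09}). For imaginary quadratic fields it was tested numerically by Figueiredo and Torrey, among others (\cite{Fig99}, \cite{Tor12}). Over a general number field, the version used in Diophantine problems is \cite[Conjecture 3.1]{SS18}. It says that if $\det\rho$ is cyclotomic and $\rho$ is finite flat above $p$, with $p$ unramified in $F$, then $\rho$ occurs with trivial coefficients at level $\Gamma_0(\fn(\rho))$. Here $\fn(\rho)$ is the Serre conductor, that is, the prime-to-$p$ part of the Artin conductor.

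Over $\mathbb{Q}$, the dihedral case is treated with theta series of weight one (see \cite{RT97}, \cite{Wie04}). When $F$ has a complex place, there is no general way to pass from Artin representations to cohomological forms; this is discussed in the introduction of \cite{AKT23}. In that paper, Allen, Khare and Thorne prove the modularity of many representations with values in ${\rm GL}_2(\mathbb{F}_p)$, $p\leq 5$, over CM fields. Caraiani and Newton proved the modularity of elliptic curves over many imaginary quadratic fields (\cite{CN23}), and a proof over all such fields has been announced (\cite{Ope26}). Modularity of a curve gives a class at the conductor of the curve, and reaching the Serre conductor is a further problem (see \cite[Section 2]{Sah26}). Over a general number field, Galois representations have not been attached to cohomology classes, so the usual methods of modularity lifting and level lowering are unavailable. In this article we prove the strong form over every number field when $p=2$, the determinant is trivial and the image is solvable.

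We need some notation. Let $F$ have $r_1$ real and $r_2$ complex places, and put $D=2r_1+3r_2$. For a non-zero ideal $\fn$, let $Y_0(\fn)$ be the $D$-dimensional locally symmetric orbifold of level $\Gamma_0(\fn)$ for ${\rm PGL}_2$ over $F$. Its cohomology will always mean orbifold cohomology, which is the direct sum of the group cohomology of the congruence subgroups attached to its components (see Section \ref{sec:coh}). We say that $\rho$ is \emph{modular of level $\fn$ in degree $i$} if there is a non-zero class $\xi\in H^i(Y_0(\fn),\overline{\mathbb{F}}_p)$ such that
$$
T_v\xi=\tr\rho(\Frob_v)\,\xi\qquad\text{for all finite }v\nmid p\fn.
$$
The analogous orbifold for ${\rm GL}_2$ is a finite Galois cover of $Y_0(\fn)$. By the Hochschild--Serre spectral sequence, these eigenvalues then occur in its cohomology as well.

An irreducible representation $\rho:\Gal_F\rightarrow{\rm SL}_2(\overline{\mathbb{F}}_2)$ with solvable image is induced from a unique quadratic extension $F(\sqrt d)$. If $\rho$ is a sum of two characters, we put $d=1$. We call $\rho$ \emph{tr\`es ramifi\'ee} at a prime $v\mid 2$ if $v(d)$ is odd, and we write $\ft(\rho)$ for the product of these primes. If $\rho$ is finite flat above $2$, then $\ft(\rho)=1$ (Lemma \ref{flat}).

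\begin{theorem}\label{main_two}
Let $F$ be any number field, and let $\rho:\Gal_F\rightarrow{\rm SL}_2(\overline{\mathbb{F}}_2)$ be a continuous semisimple representation with solvable image. Then $\rho$ is modular of level $\fn(\rho)\ft(\rho)$. If $\rho$ is irreducible, this holds in some degree $i$ with $1\leq i\leq D/2$.
\end{theorem}

With cohomology understood as above, this proves \cite[Conjecture 3.1]{SS18} for $p=2$ and solvable image, whether or not $2$ ramifies in $F$. When $F$ is imaginary quadratic and $\rho$ is irreducible we get $i=1$, so the class is given by homomorphisms from congruence subgroups to $\overline{\mathbb{F}}_2$. Since ${\rm GL}_2(\mathbb{F}_2)$ is solvable, the theorem applies to all elliptic curves.

\begin{corollary}\label{elliptic}
Let $E$ be an elliptic curve of conductor $\mathfrak{N}$ over a number field $F$. There are an ideal $\fn\mid\mathfrak{N}$ and a non-zero class in $H^*(Y_0(\fn),\overline{\mathbb{F}}_2)$ on which $T_v$ acts by $a_v(E)$, for every $v\nmid 2\mathfrak{N}$.
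\end{corollary}

For odd $p$ the method applies to representations induced from $F(\zeta_p)$. When $p=3$, these are exactly the irreducible representations for which the Taylor--Wiles hypothesis fails.

\begin{theorem}\label{main_odd}
Let $p$ be an odd prime and let $F$ be a number field with $[F(\zeta_p):F]=2$. Let $\rho:\Gal_F\rightarrow{\rm GL}_2(\overline{\mathbb{F}}_p)$ be continuous and irreducible with cyclotomic determinant, and suppose that it becomes reducible over $F(\zeta_p)$. Assume that there is no prime $v\nmid p$ at which the image of inertia is $\{\pm1\}$. Then $\rho$ is modular of level $\fn(\rho)$ in some degree $i$ with $1\leq i\leq D/2$.
\end{theorem}

The assumption on inertia excludes ramified quadratic twists of locally unramified representations, and we have not been able to remove it. Our method does not reach representations with non-solvable image.

The use of elements of order $p$ to produce mod-$p$ eigenclasses is due to Ash (\cite{Ash03}), and it was developed into a general transfer by Treumann and Venkatesh (\cite{TV16}). Modularity at \emph{some} level is what one obtains from their ideas for an inner automorphism of ${\rm PGL}_2$, although the centralizer of an involution is disconnected and so falls outside their hypotheses. Formula \eqref{brauer} below is their Brauer homomorphism. What is new here is the control of the level, the weight and the degree.

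The difficulty with the level is the following. Suppose that $\rho$ is induced from a character $\chi$ of a quadratic extension $L$, and let $s\in L^\times/F^\times$ have order $p$. At a prime $v\nmid p$, the element $s$ fixes only those vertices of the Bruhat--Tits tree which come from lattices over the maximal order of $L_v$. Hence the fixed points of $s$ at level $\Gamma_0(\fn)$, when there are any, do not see the ramification of $\chi$ at $v$. For $p=2$ we use segments of the tree which $s$ \emph{reverses}. If $\chi_v$ has conductor $c$ as a ring class character, then $s$ moves the vertex given by the order of conductor $c$ through a distance equal to the exponent of $v$ in $\fn(\rho)$. Thus $s$ is an Atkin--Lehner involution of exactly the required level. The relation between such involutions and quadratic orders is classical for modular curves (see \cite{Ogg74}). Quillen's theorem then gives an eigenclass on the Atkin--Lehner quotient, and its eigenvalues persist on $Y_0(\fn)$. For odd $p$ we start at a principal congruence level and reach $\Gamma_0(\fn)$ by a local argument. The classes so constructed may have very large degree. We lower the degree, at the same level, with an auxiliary prime and Poincar\'e duality.

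\section{Dihedral representations and their conductors}
In this section, we describe the representations of Theorems \ref{main_two} and \ref{main_odd} by characters of a torus, and we compute their conductors.

\subsection{}
Put $k=\overline{\mathbb{F}}_p$. Let $\fo_F$ be the ring of integers of $F$ and let $\A=F_\infty\times\A_f$ be its ring of adeles. For a finite place $v$, we write $\fo_v$, $\varpi_v$, $\kappa_v$ and $q_v$ for the valuation ring, a uniformizer, the residue field and its cardinality, and $I_v$ for the inertia group. If $L$ is a quadratic \'etale $F$-algebra, then $\fO_v$ denotes the maximal order of $L_v=L\otimes_FF_v$, and $\cT$ denotes the torus with $\cT(F)=L^\times/F^\times$. The characters into $k^\times$ that we consider have finite order, necessarily prime to $p$. They are therefore trivial on pro-$p$ subgroups.

\subsection{}\label{data}
From now on $\rho$ is as in Theorem \ref{main_two} or Theorem \ref{main_odd}, and it is non-trivial. We attach to it an algebra $L$, an element $s\in\cT(F)$ of order $p$, and a character $\chi$ of $\A_L^\times/L^\times$.

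Let $p=2$. If $\rho$ is irreducible, then $\rho=\Ind_L^F\chi$ for a unique quadratic field extension $L$, by Dickson's classification (see \cite[Proposition 2.2]{AKT23}). If $\rho=\chi_1\oplus\chi_1^{-1}$, we take $L=F\times F$ and $\chi(x,y)=\chi_1(x/y)$. In both cases $L=F[X]/(X^2-d)$, and $s$ is the class of $\sqrt d=X$.

Let $p$ be odd. Then $\rho=\Ind_L^F\chi$ with $L=F(\zeta_p)$, and $s$ is the class of $\zeta_p$.

The determinant of $\rho$ is the product of $\chi|_{\A^\times}$ and the reduction modulo $p$ of the quadratic character of $L/F$. In every case this reduction is the mod-$p$ cyclotomic character. Hence $\chi$ is trivial on $\A^\times$, and we regard it as a character
$$
\chi:\cT(F)\backslash\cT(\A)\longrightarrow k^\times.
$$
The Galois conjugate of $\chi$ is $\chi^{-1}$. We have $\chi^2\neq1$, since either $\rho$ is irreducible or $\chi$ is non-trivial of odd order. The character $\chi$ is trivial on $\cT(F_\infty)$, because the component group of $\cT(F_\infty)$ is a $2$-group, and is trivial when $p$ is odd.

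Let $S$ be the set of primes dividing $p\,\fn(\rho)$. For $v\notin S$, both $L$ and $\chi$ are unramified at $v$, and
\begin{equation}\label{traces}
\tr\rho(\Frob_v)=
\begin{cases}
\chi(\varpi_w)+\chi(\varpi_{w'})&\text{if $v$ splits into $w$ and $w'$ in $L$},\\
0&\text{if $v$ is inert in $L$}.
\end{cases}
\end{equation}
In the first case $\chi(\varpi_w)\chi(\varpi_{w'})=1$.

\subsection{}
Let $v\nmid p$. The discriminant of $L_v$ has valuation $\delta_v\in\{0,1\}$, and $\delta_v=0$ if $p$ is odd. For $c\geq0$ put $\fO_{v,c}=\fo_v+\varpi_v^c\fO_v$. Let $c_v$ be the least $c$ such that $\chi_v$ is trivial on $\fO_{v,c}^\times$.

\begin{lemma}\label{conductor}
For $v\nmid p$, the exponent of $v$ in $\fn(\rho)$ is $2c_v+\delta_v$.
\end{lemma}
\begin{proof}
Suppose that $\delta_v=0$. Then $\rho|_{I_v}$ is the sum of a character and its inverse, both given by $\chi_v$ through local class field theory. We have $\fO_{v,c}^\times=\fo_v^\times(1+\varpi_v^c\fO_v)$ for $c\geq1$, and $\chi_v$ is trivial on $\fo_v^\times$. So both characters have conductor exponent $c_v$.

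Suppose that $\delta_v=1$, and let $U^j$, $j\geq0$, be the unit filtration of the field $L_v$. Then
$$
\fO_{v,c}^\times=\fo_v^\times U^{2c}=\fo_v^\times U^{2c+1},
$$
so $\chi_v$ has conductor exponent $2c_v$. If $c_v=0$, then $I_v$ acts through the permutation representation of $\Gal(L_v/F_v)$. This action is tame and has a line of invariants, so the exponent is $1$. If $c_v>0$, then neither $\rho$ nor the representation induced from the Teichm\"uller lift of $\chi_v$ has non-zero $I_v$-invariants. Their Swan conductors agree, since $v\nmid p$. The formula for the conductor of an induced representation now gives $2c_v+1$.
\end{proof}

The next lemma is needed only to compare Theorem \ref{main_two} with the conjecture in \cite{SS18}.

\begin{lemma}\label{flat}
Let $p=2$ and $v\mid2$. If $\rho$ is finite flat at $v$, then $v(d)$ is even.
\end{lemma}
\begin{proof}
Suppose that $v(d)$ is odd. Then $L_v/F_v$ is ramified and $\cT(F_v)$ is a pro-$2$ group, so $\chi_v=1$. Thus the restriction of $\rho$ to $\Gal_{F_v}$ is obtained by extension of scalars from $\mathbb{F}_2[\Gal(L_v/F_v)]$. This module is the extension of $\mathbb{Z}/2$ by $\mu_2$ with Kummer class $d$. If $\rho$ is finite flat at $v$, then taking schematic closures gives a finite flat model $0\rightarrow\mathcal{G}_1\rightarrow\mathcal{G}\rightarrow\mathcal{G}_2\rightarrow0$ of this extension. The identifications on the generic fibre extend to maps $\mathbb{Z}/2\rightarrow\mathcal{G}_2$ and, by Cartier duality, $\mathcal{G}_1\rightarrow\mu_2$. Pulling back and pushing out, we get an extension of $\mathbb{Z}/2$ by $\mu_2$ over $\fo_v$. Its fibre over $1$ is a $\mu_2$-torsor over $\fo_v$ with generic class $d$. Hence $d\in\fo_v^\times F_v^{\times2}$, a contradiction.
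\end{proof}

\section{Cohomology of congruence subgroups}\label{sec:coh}
In this section, we define the cohomology groups and study how a system of eigenvalues moves between levels and degrees.

\subsection{}
Let $G={\rm PGL}_2$ over $F$. A \emph{level} is an open subgroup $K=K_\infty\prod_vK_v$ of $G(\A)$, where each $K_v$ is compact and $K_\infty$ is either $G(F_\infty)$ or its identity component $G(F_\infty)^\circ$. Put $\Omega_K=G(\A)/K$, and let $M_K$ be the space of all functions $\Omega_K\rightarrow k$. The group $G(F)$ has finitely many orbits on $\Omega_K$, and the stabilizer $\Gamma_x$ of a point $x$ is an arithmetic group. We define
\begin{equation}\label{shapiro}
H^i(K)=H^i(G(F),M_K)=\bigoplus_{x\in G(F)\backslash\Omega_K}H^i(\Gamma_x,k).
\end{equation}
The second equality is Shapiro's lemma. It is given by restriction to $\Gamma_x$, followed by the evaluation map $\ev_x:M_K\rightarrow k$. These spaces are finite dimensional (\cite{BS73}). If $K_\infty=G(F_\infty)^\circ$, they form the cohomology of the oriented orbifold $Y_K=\coprod_x\Gamma_x\backslash X$, where $X$ is the product of $r_1$ hyperbolic planes and $r_2$ hyperbolic $3$-spaces.

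The vertices of the tree of $G(F_v)$ are the homothety classes $[\Lambda]$ of lattices in $F_v^2$. Let $K_0(v^n)$ be the image in $G(F_v)$ of the matrices in ${\rm GL}_2(\fo_v)$ which are upper triangular modulo $\varpi_v^n$. Its conjugates are the stabilizers of ordered pairs of vertices at distance $n$. By definition, $Y_0(\fn)=Y_K$ for
$$
K=K_0(\fn)=G(F_\infty)^\circ\prod_vK_0(v^{v(\fn)}).
$$

Hecke operators act on $M_K$ by finite sums of right translations. They commute with $G(F)$ and so act on $H^i(K)$. In all that follows, $K_v$ is the stabilizer of a vertex for $v\notin S$, apart from one auxiliary prime in Section \ref{sec:degree}. For such $v$, write $y\sim_vx$ if the points $x,y\in\Omega_K$ agree away from $v$ and are adjacent vertices at $v$. Then
$$
(T_vf)(x)=\sum_{y\sim_vx}f(y).
$$
Let $\mathbb{T}=k[T_v:v\notin S]$, and let $\theta_\rho:\mathbb{T}\rightarrow k$ be the character $T_v\mapsto\tr\rho(\Frob_v)$. Conjugate levels give isomorphic $\mathbb{T}$-modules.

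Let $R$ be a commutative $k$-algebra acting on a finite dimensional space $H$, and let $\theta$ be a character of $R$. We write $H_\theta$ for the generalized eigenspace, and we say that $\theta$ \emph{occurs} in $H$ if $H_\theta\neq0$. This is equivalent to the existence of a $\theta$-eigenvector in $H$, and also to the existence of one in the dual of $H$.

\subsection{Change of level}
Let $K'\subset K$ be levels with $K'$ normal in $K$, and put $Q=K/K'$. The finite group $Q$ acts freely on $\Omega_{K'}$, so $M_{K'}$ is a coinduced $Q$-module with invariants $M_K$. This gives a spectral sequence
\begin{equation}\label{HS}
H^a(Q,H^b(K'))\Longrightarrow H^{a+b}(K).
\end{equation}
In particular $H^i(K)=H^i(K')^Q$ if $p\nmid|Q|$. Summation over the fibres of $\Omega_{K'}\rightarrow\Omega_K$ defines a trace map $H^i(K')\rightarrow H^i(K)$. The trace followed by pull-back to $H^i(K')$ is the operator $\sum_{g\in Q}g$.

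\begin{lemma}\label{pgroup}
Suppose that $Q$ is a $p$-group. Let $R$ be a commutative $k$-algebra acting on $M_{K'}$ and commuting with $G(F)\times Q$, and let $\theta$ be a character of $R$. Then $\theta$ occurs in $H^*(K)$ if and only if it occurs in $H^*(K')$, and the least degree in which it occurs is the same for both levels.
\end{lemma}
\begin{proof}
Take $\theta$-parts in \eqref{HS}. If $H^b(K')_\theta=0$ for all $b<i$, then $H^b(K)_\theta=0$ for all $b<i$, and $H^i(K)_\theta=(H^i(K')_\theta)^Q$. It remains to note that a non-zero $k[Q]$-module has non-zero invariants.
\end{proof}

For $c\geq1$, let $K_v(c)$ be the image of $1+\varpi_v^cM_2(\fo_v)$ in $G(F_v)$. We use the notation
$$
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\overline{n}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
$$
The following lemma is used only for odd $p$. Its proof adapts an argument from the theory of new vectors (cf.\ \cite{Cas73}).

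\begin{lemma}\label{newvector}
Let $v\nmid p$ and $c\geq1$, and let $K^v$ be a level away from $v$. Let $\theta$ be a character of a commutative algebra of Hecke operators of level $K^v$, supported away from $v$. Suppose that the square of some element of ${\rm PGL}_2(\fo_v)$ acts non-trivially on $W=H^i(K^vK_v(c))_\theta$. Then $\theta$ occurs in $H^i(K^vK_0(v^{2c}))$.
\end{lemma}
\begin{proof}
Write $\varpi=\varpi_v$. The space $\mathcal{H}=\varinjlim_{c'}H^i(K^vK_v(c'))_\theta$ is a smooth representation of $G(F_v)$. Since $K_v(c)$ has pro-order prime to $p$, we have $\mathcal{H}^{K_v(c)}=W$.

We claim that $n(\varpi^{c-1}\fo_v)$ acts non-trivially on $W$. Suppose not. As $W$ is stable under ${\rm PGL}_2(\fo_v)$, the group $\overline{n}(\varpi^{c-1}\fo_v)$ also acts trivially. By the Iwahori decomposition, $a(\varpi)^{-1}K_v(c)a(\varpi)$ is generated by
$$
n(\varpi^{c-1}\fo_v),\qquad a(1+\varpi^c\fo_v),\qquad\overline{n}(\varpi^{c+1}\fo_v),
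$$
so it fixes $W$ pointwise. Thus $a(\varpi)W\subset W$, and equality holds because $W$ is finite dimensional. By the Cartan decomposition, $W$ is stable under $G(F_v)$. The kernel of this action is a normal subgroup containing $n(\varpi^c\fo_v)$. It therefore contains the image of ${\rm SL}_2(F_v)$, and hence every square in $G(F_v)$. This contradicts the hypothesis and proves the claim.

The group $n(\fo_v)$ acts on $W$ through $\fo_v/\varpi^c$, which has order prime to $p$. By the claim it has an eigenvector $f\in W$ whose character is non-trivial on $\varpi^{c-1}\fo_v$. The vectors $a(y)f$, for $y\in(\fo_v/\varpi^c)^\times$, then belong to pairwise distinct characters, so their sum is non-zero. Hence the trace of $f$ to the level $K^v\cdot a(\fo_v^\times)K_v(c)$ is non-zero. Finally, $a(\fo_v^\times)K_v(c)$ is conjugate to $K_0(v^{2c})$.
\end{proof}

\subsection{The boundary}
Let $B\subset G$ be the upper triangular subgroup. The Borel--Serre boundary of $X$ is a disjoint union of contractible faces indexed by $G(F)/B(F)$ (\cite{BS73}). So the cohomology of the boundary of $Y_K$ is the Hecke module
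$$
H^i_\partial(K)=H^i(B(F),M_K).
$$
It is well known that this module is Eisenstein (cf.\ \cite{Har87}, \cite{NT16}). We include a proof valid for all $p$ and $K$.

\begin{lemma}\label{boundary}
Suppose that $\rho$ is irreducible, and let $K$ be any level. There are infinitely many primes $v$ such that $\tr\rho(\Frob_v)\neq2$ and $T_v-2$ is nilpotent on every $H^i_\partial(K)$.
\end{lemma}
\begin{proof}
Let $x_j=g_jK$ represent the finitely many orbits of $B(F)$ on $\Omega_K$, and let $B_j\subset B(F)$ be their stabilizers. Then $H^i_\partial(K)=\bigoplus_jH^i(B_j,k)$. The set $N_j=\{x\in F:n(x)\in B_j\}$ is a $\mathbb{Z}$-lattice in $F$, and $B_j/n(N_j)$ embeds in $\fo_F^\times$. Choose a positive integer $m$, divisible by the primes of $S$, such that for all $j$:
\begin{enumerate}
\item $g_{j,v}\in K_v={\rm PGL}_2(\fo_v)$ for $v\nmid m$;
\item $a(y)\in g_jKg_j^{-1}$ for all $y\in\widehat{\fo}_F^\times$ with $y\equiv1\bmod m$;
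\item $m\fo_FN_j\subset pN_j$.
\end{enumerate}
The image under $\rho$ of the commutator subgroup of $\Gal_F$ contains an element with eigenvalues $\beta^{\pm1}$, where $\beta\neq1$ is a value of $\chi^2$. Its trace is not $2$. By the Chebotarev density theorem, there are infinitely many $v\nmid m$ which split completely in the narrow ray class field of modulus $m$ and satisfy $\tr\rho(\Frob_v)\neq2$. Such a prime has a totally positive generator $\lambda\equiv1\bmod m$. In particular $q_v\equiv1\bmod p$.

Let $\pi:\Omega_K\rightarrow\Omega_K$ move the component at $v$ one step towards the end of the tree fixed by $B(F_v)$. This map commutes with $B(F)$. Write $T_v=P+P'$, where $Pf=f\circ\pi$ and $P'$ is the sum over the other $q_v$ neighbours. Then $P'P=q_v=1$ on $M_K$.

By (1) and (2) we have $\pi(x_j)=a(\lambda)^{-1}x_j$. So $P$ preserves each summand $H^i(B_j,k)$, and acts on it as pull-back along the endomorphism $\gamma\mapsto a(\lambda)\gamma a(\lambda)^{-1}$ of $B_j$. This endomorphism is the identity on $B_j/n(N_j)$ and is multiplication by $\lambda$ on $N_j$. By (3), it acts trivially on $H^*(N_j,k)=\bigwedge^*{\rm Hom}(N_j,k)$. The Hochschild--Serre spectral sequence for $n(N_j)\subset B_j$ shows that $P$ is unipotent on $H^i(B_j,k)$. Hence $T_v-2=P+P^{-1}-2$ is nilpotent on $H^i_\partial(K)$.
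\end{proof}

\subsection{The least degree}\label{sec:degree}
Poincar\'e duality with coefficients in $k$ may fail for $Y_K$, since its isotropy groups may have order divisible by $p$. We remove these groups at an auxiliary prime of the kind introduced by Taylor and Wiles (\cite{TW95}).

\begin{proposition}\label{degree}
Suppose that $\rho$ is irreducible, that $K_\infty=G(F_\infty)^\circ$, and that $\theta_\rho$ occurs in $H^*(K)$. Then the least degree $i_0$ in which it occurs satisfies $1\leq i_0\leq D/2$.
\end{proposition}
\begin{proof}
Since $H^0(K)\subset H^0_\partial(K)$, Lemma \ref{boundary} gives $i_0\geq1$. We prove the upper bound in three steps.

\subsubsection{}
As $\chi^2\neq1$, there is a prime $r\notin S$ which splits in $L$ and has $\theta_\rho(T_r)=\alpha+\alpha^{-1}$ with $\alpha^2\neq1$. We have $q_r\equiv1\bmod p$: for $p=2$ because $r$ is odd, and for odd $p$ because $r$ splits in $F(\zeta_p)$. After conjugation we may assume that $K_r={\rm PGL}_2(\fo_r)$. Let $K'$ be obtained from $K$ by replacing $K_r$ with $K_0(r)$.

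The set $G(F_r)/K_0(r)$ is the set of oriented edges of the tree, the base edge going from $[\fo_r\oplus\varpi_r\fo_r]$ to $[\fo_r^2]$. The origin of an edge gives a pull-back map $o^*:M_K\rightarrow M_{K'}$ and a summation map $o_*:M_{K'}\rightarrow M_K$. Let $w$ be the reversal of edges, and put $\tau=o^*o_*-1$. We have $o_*o^*=q_r+1=2$ and $o_*wo^*=T_r$. It follows that
$$
\tau^2=1,\qquad\tau o^*=o^*,\qquad o_*\tau=o_*.
$$
The operator $U=w\tau$ is the sum of the right translations by $n(x)a(\varpi_r)$, where $x$ runs over representatives of $\kappa_r$. It is invertible, with $U^{-1}=\tau w=\tau U\tau$, and the relations above give
\begin{equation}\label{relations}
(U+U^{-1})o^*=o^*T_r,\qquad o_*(U+U^{-1})=T_ro_*,\qquad o_*Uo^*=T_r.
\end{equation}
Let $\mathbb{T}'$ be the polynomial algebra in $U$ and the $T_v$ for $v\notin S\cup\{r\}$. Let $\theta'$ be its character with $\theta'(U)=\alpha$ and $\theta'(T_v)=\theta_\rho(T_v)$.

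We claim that $\theta_\rho$ occurs in $H^i(K)$ if and only if $\theta'$ occurs in $H^i(K')$. Let $f$ be a $\theta_\rho$-eigenvector and put $g=(U-\alpha^{-1})o^*f$. By \eqref{relations},
$$
(U-\alpha)g=Uo^*(T_r-\alpha-\alpha^{-1})f=0,\qquad o_*g=(\alpha-\alpha^{-1})f\neq0,
$$
so $g$ is a $\theta'$-eigenvector. Conversely, let $g$ be a $\theta'$-eigenvector. Then $\tau g$ has $U$-eigenvalue $\alpha^{-1}\neq\alpha$, so $o^*o_*g=g+\tau g\neq0$. By \eqref{relations}, $o_*g$ is a $\theta_\rho$-eigenvector. This proves the claim.

\subsubsection{}
Let $\Delta$ be the maximal quotient of $\kappa_r^\times$ of $p$-power order. The ratio of the diagonal entries defines a surjection $K_0(r)\rightarrow\Delta$. Let $K''\subset K'$ be the level obtained by replacing $K_0(r)$ with its kernel $K_r''$. The formula for $U$ defines the operator $[K_r''a(\varpi_r)K_r'']$ on $M_{K''}$, and this operator commutes with $\Delta$. By the claim and Lemma \ref{pgroup}, $i_0$ is the least degree in which $\theta'$ occurs in $H^*(K'')$.

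\subsubsection{}
The group $K_r''$ has pro-order prime to $p$. So the isotropy groups of the oriented orbifold $Y=Y_{K''}$ have order prime to $p$, and Poincar\'e duality gives a perfect pairing
$$
\langle\ ,\ \rangle:H^i_c(Y,k)\times H^{D-i}(Y,k)\longrightarrow k.
$$
The adjoint of $[K''gK'']$ is $[K''g^{-1}K'']$, so each $T_v$ is self-adjoint. The element $w_r=\left(\begin{smallmatrix}0&1\\ \varpi_r&0\end{smallmatrix}\right)$ of $G(F_r)$ normalizes $K_r''$ and conjugates $a(\varpi_r)$ to its inverse. Hence all of $\mathbb{T}'$ is self-adjoint for the pairing $\langle x,w_ry\rangle$. By Lemma \ref{boundary} and the long exact sequence of the boundary, $H^i_c(Y,k)_{\theta'}=H^i(Y,k)_{\theta'}$. Therefore $\theta'$ occurs in degree $D-i_0$, and $i_0\leq D-i_0$.
\end{proof}

\section{Subgroups of order $p$ and Hecke eigenclasses}
In this section, we realize the functions on conjugacy classes of subgroups of order $p$ as a quotient of cohomology. We deduce a criterion, in terms of the level, for $\theta_\rho$ to occur.

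\subsection{}
Let $\Gamma$ be an arithmetic subgroup of $G(F)$. It has finite virtual cohomological dimension and finitely many conjugacy classes of finite subgroups. We use the following part of Quillen's theorem (\cite[Part II, Section 14]{Qui71}).

\begin{theorem}[Quillen]\label{quillen}
Suppose given a class $z_A\in H^i(A,\mathbb{F}_p)$ for every elementary abelian $p$-subgroup $A$ of $\Gamma$, and suppose that these classes are compatible with inclusions and with conjugation in $\Gamma$. Then for all sufficiently large $n$ there is a class in $H^{ip^n}(\Gamma,\mathbb{F}_p)$ whose restriction to every $A$ is $z_A^{p^n}$.
\end{theorem}

For a group $C$ of order $p$, let $u_C\in H^{2(p-1)}(C,\mathbb{F}_p)$ be the $(p-1)$-th power of a generator of $H^2(C,\mathbb{F}_p)$. It is independent of the generator, and each of its powers spans the cohomology of $C$ in the corresponding degree.

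Let $K$ be a level. Let $\mathcal{P}_K$ be the set of pairs $(x,C)$, where $x\in\Omega_K$ and $C\subset\Gamma_x$ has order $p$. The set $G(F)\backslash\mathcal{P}_K$ is finite. Let $i=2(p-1)p^n$ and $\xi\in H^i(K)$. We define $\varphi_\xi(x,C)\in k$ by requiring that the image of $\xi$ under
$$
H^i(G(F),M_K)\xrightarrow{\ {\rm res}\ }H^i(C,M_K)\xrightarrow{\ \ev_x\ }H^i(C,k)
$$
be $\varphi_\xi(x,C)\,u_C^{p^n}$. Since inner automorphisms act trivially on cohomology, the function $\varphi_\xi$ is invariant under $G(F)$.

\begin{proposition}\label{quotient}
For $n$ sufficiently large, $\xi\mapsto\varphi_\xi$ maps $H^i(K)$ onto the space of all $k$-valued functions on $G(F)\backslash\mathcal{P}_K$. For $v\notin S$ we have
\begin{equation}\label{brauer}
\varphi_{T_v\xi}(x,C)=\sum_{y\sim_vx,\ C\subset\Gamma_y}\varphi_\xi(y,C).
\end{equation}
If $g\in G(\A_f)$ normalizes $K$, then $\varphi_{g\xi}(x,C)=\varphi_\xi(xg,C)$.
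\end{proposition}
\begin{proof}
Let $\Gamma$ be one of the groups in \eqref{shapiro}, and let $\varphi$ be an $\mathbb{F}_p$-valued function on its conjugacy classes of subgroups of order $p$. A non-trivial elementary abelian $p$-subgroup of $\Gamma\subset{\rm PGL}_2(\mathbb{C})$ either has order $p$ or is a Klein four-group, the latter only for $p=2$. Put $z_C=\varphi(C)u_C$ when $C$ has order $p$.

If $A$ is a four-group, then $H^2(A,\mathbb{F}_2)$ is the three-dimensional space of quadratic forms on $A$. Restriction to the three subgroups of order $2$ is evaluation at the three non-zero elements, and this is a bijection onto $\mathbb{F}_2^3$. So there is a unique class $z_A$ which restricts to $z_C$ on each of them. By uniqueness, the family $(z_A)$ is compatible with conjugation.

Since $\varphi^{p^n}=\varphi$, Theorem \ref{quillen} gives, for all large $n$, a class on $\Gamma$ which restricts to $\varphi(C)u_C^{p^n}$ on every $C$. There are only finitely many $\Gamma$ and $\varphi$ to consider, and the $\mathbb{F}_p$-valued functions span the $k$-valued ones. This proves surjectivity.

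We have $\ev_x\circ T_v=\sum_{y\sim_vx}\ev_y$, and $C$ permutes the neighbours $y$. The sum over a non-trivial orbit of $C$ is a $C$-equivariant map $M_K\rightarrow k$ which factors through the functions on that orbit. These form a free $k[C]$-module, so the map induces zero on $H^i(C,-)$. Only the fixed neighbours remain, which gives \eqref{brauer}. The last assertion follows from $\ev_x\circ g=\ev_{xg}$.
\end{proof}

\subsection{}
Choose an $F$-basis of $L$. This identifies $G$ with the projective linear group of the vector space $L$, embeds $\cT$ in $G$, and identifies the vertices of the tree at $v$ with the homothety classes of lattices in $L_v$.

\begin{theorem}\label{criterion}
Let $K$ be a level such that:
\begin{enumerate}
\item for $v\notin S$, the group $K_v$ is the stabilizer of the vertex $[\fO_v]$;
\item $s\in K$;
\item $\chi$ is trivial on $\cT(\A)\cap K$.
\end{enumerate}
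Then for some $i$ there is a non-zero linear form $\ell$ on $H^i(K)$ such that $\ell\circ T_v=\theta_\rho(T_v)\ell$ for all $v\notin S$, and $\ell\circ t=\chi(t)\ell$ for all $t\in\cT(\A_f)$ normalizing $K$.
\end{theorem}
\begin{proof}
Let $C=\langle s\rangle$, and take $i$ as in Proposition \ref{quotient}. The group
$$
{\rm Cl}=\cT(F)\backslash\cT(\A)/(\cT(\A)\cap K)
$$
is finite, and $\chi$ is a character of it by (3). By (2), $C$ fixes $tK$ for every $t\in\cT(\A)$. So $t\mapsto(tK,C)$ defines a map $\iota:{\rm Cl}\rightarrow G(F)\backslash\mathcal{P}_K$. We put
$$
\ell(\xi)=\sum_{t\in{\rm Cl}}\chi(t)^{-1}\varphi_\xi(tK,C).
$$
The identity $\ell\circ t=\chi(t)\ell$ follows from the last assertion of Proposition \ref{quotient}.

\subsubsection{}
Let $v\notin S$. Then $s$ is represented by a unit which generates $\fO_v$ as an $\fo_v$-algebra. For odd $p$ we may take $\zeta_p$. For $p=2$ we take a scalar multiple of $\sqrt d$, using that $v$ is odd and $v(d)$ is even. The neighbours of $[\fO_v]$ correspond to the lines in $\fO_v/\varpi_v\fO_v$, and those fixed by $s$ correspond to the lines which are ideals. So $tK$ has no neighbour fixed by $C$ if $v$ is inert. If $v$ splits, its fixed neighbours are $t\varpi_wK$ and $t\varpi_{w'}K$. Now \eqref{brauer} and \eqref{traces} give $\ell\circ T_v=\theta_\rho(T_v)\ell$.

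\subsubsection{}
It remains to prove that $\ell\neq0$. By the surjectivity in Proposition \ref{quotient}, it suffices to find a fibre of $\iota$ over which the sum of $\chi^{-1}$ is non-zero.

Let $j\in G(F)$ be given by the non-trivial automorphism of $L$, so that $jtj^{-1}=t^{-1}$ on $\cT$. An element of $G(F)$ which normalizes $C$ also normalizes the algebra $L$, since a representative of any generator of $C$ generates $L$. Hence the normalizer of $C$ in $G(F)$ is $\cT(F)\sqcup\cT(F)j$. We have $\iota(t)=\iota(t')$ if and only if $\gamma tK=t'K$ for some $\gamma$ in this normalizer. If $j\notin\cT(\A)K$, it follows that $\iota$ is injective, and we are done. Otherwise write $jK=t_0K$ with $t_0\in\cT(\A)$. The non-empty fibres of $\iota$ are then the sets $\{t,t_0t^{-1}\}$. If the sum vanished on all of them, each would have two elements, and we would have $\chi(t)^2=-\chi(t_0)$ for every $t$. Then $\chi^2$ would be constant, contrary to $\chi^2\neq1$.
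\end{proof}

\section{Modularity at the optimal level}
In this section, we construct levels to which Theorem \ref{criterion} applies and prove the results stated in the introduction.

\subsection{The prime $2$}
\begin{proof}[Proof of Theorem \ref{main_two}]
If $\rho$ is trivial, the constant function in $H^0(Y_0(1),k)$ has the required eigenvalues, since $q_v+1=0$ in $k$ for odd $v$. So we may assume that we are in the situation of Section \ref{data}. Put $\fn=\fn(\rho)\ft(\rho)$.

\subsubsection{}
For each finite place $v$, choose $d_v\in dF_v^{\times2}$ of valuation $0$ or $1$. For odd $v$ we have $v(d_v)=\delta_v$ and $\fO_v=\fo_v[\sqrt{d_v}]$. For $v\mid2$ we set $c_v=0$. Define
$$
s_v=\varpi_v^{c_v}\sqrt{d_v}\in L_v^\times,\qquad R_v=\fo_v\oplus\fo_vs_v.
$$
The element $s_v$ represents $s$, and $R_v$ is an order of $L_v$. For odd $v$ it is $\fO_{v,c_v}$. Since $s_vR_v=\fo_vs_v^2\oplus\fo_vs_v$, the quotient $R_v/s_vR_v$ is cyclic of length $2c_v+v(d_v)$. This length equals $v(\fn)$, by Lemma \ref{conductor} for odd $v$ and by the definition of $\ft(\rho)$ for $v\mid2$. Thus the vertices
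$$
x_v=[R_v],\qquad y_v=[s_vR_v]
$$
are at distance $v(\fn)$, and $s$ interchanges them.

Let $K_v$ be the stabilizer of the ordered pair $(x_v,y_v)$, and let $\widetilde{K}_v$ be the stabilizer of the set $\{x_v,y_v\}$. Put
$$
K=G(F_\infty)^\circ\prod_vK_v,\qquad\widetilde{K}=G(F_\infty)\prod_v\widetilde{K}_v.
$$
The level $K$ is conjugate to $K_0(\fn)$. It is normal in $\widetilde{K}$, and the quotient is a finite $2$-group.

\subsubsection{}
The level $\widetilde{K}$ satisfies conditions (1) and (2) of Theorem \ref{criterion} by construction. We check (3). Since $\chi$ has odd order and is trivial on $\cT(F_\infty)$, it is enough to show that $\chi_v$ is trivial on $\cT(F_v)\cap K_v$ for each finite $v$. An element of this group preserves $R_v$ up to homothety, so it is represented by an element of $R_v^\times$. For odd $v$, the character $\chi_v$ is trivial on $R_v^\times$ by the definition of $c_v$. For $v\mid2$, the ring
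$$
R_v/\varpi_vR_v=\kappa_v[X]/(X^2-d_v)
$$
is local with residue field $\kappa_v$, because $\kappa_v$ is perfect of characteristic $2$. Hence $R_v^\times/\fo_v^\times$ is a pro-$2$ group, and $\chi_v$ is again trivial on it.

By Theorem \ref{criterion}, $\theta_\rho$ occurs in $H^*(\widetilde{K})$. By Lemma \ref{pgroup}, it occurs in $H^*(K)\simeq H^*(Y_0(\fn),k)$. When $\rho$ is irreducible, Proposition \ref{degree} gives the assertion on the degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elliptic}]
Apply Theorem \ref{main_two} to the semisimplification $\rho$ of $E[2]\otimes k$. Reduction and semisimplification do not increase conductors, so $\fn(\rho)\mid\mathfrak{N}$. Suppose that $v\mid\ft(\rho)$. Then $\rho$ has image $S_3$, and $d$ is the discriminant of $E$ up to squares. This discriminant has odd valuation at $v$, so $E$ has bad reduction there. Hence $\fn(\rho)\ft(\rho)\mid\mathfrak{N}$.
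\end{proof}

\subsection{Odd primes}
\begin{proof}[Proof of Theorem \ref{main_odd}]
Let $\Sigma$ be the set of primes dividing $\fn(\rho)$. For $v\in\Sigma$ we have $c_v\geq1$ and $v(\fn(\rho))=2c_v$, by Lemma \ref{conductor}. Let $\cT_v^0$ be the image of $\fO_v^\times$ in $\cT(F_v)$. The group $\rho(I_v)$ consists of the matrices ${\rm diag}(\beta,\beta^{-1})$ with $\beta\in\chi_v(\cT_v^0)$. It is neither trivial nor $\{\pm1\}$, so
\begin{equation}\label{nonquadratic}
\chi_v^2|_{\cT_v^0}\neq1\qquad(v\in\Sigma).
\end{equation}

\subsubsection{}
We define a level $J$ with $J_\infty=G(F_\infty)^\circ$ as follows. For $v\notin S$, let $J_v$ be the stabilizer of $[\fO_v]$. For $v\mid p$, let $J_v$ be the stabilizer of the class of the order $R_v=\fo_v[\zeta_p]\subset L_v$. For $v\in\Sigma$, choose a basis of $\fO_v$, so that $\cT_v^0\subset{\rm PGL}_2(\fo_v)$, and let $J_v=K_v(c_v)$. Let $\widetilde{J}$ be obtained from $J$ by replacing $J_v$ with $\langle s\rangle J_v$ for each $v\in\Sigma$. Then $J$ is normal in $\widetilde{J}$, the quotient is a $p$-group, and $s\in\widetilde{J}$. The groups $\cT_v^0$, for $v\in\Sigma$, normalize both levels and commute with $\widetilde{J}/J$.

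The character $\chi$ is trivial on $\cT(\A)\cap\widetilde{J}$. Indeed, for $v\mid p$ the element $\zeta_p-1$ is topologically nilpotent, so $R_v$ is local with residue field $\kappa_v$. Hence $\cT(F_v)\cap J_v=R_v^\times/\fo_v^\times$ is a pro-$p$ group. For $v\in\Sigma$, the intersection is generated by $s$, which has order $p$, and by the image of $1+\varpi_v^{c_v}\fO_v$, on which $\chi_v$ is trivial.

For $\Sigma'\subset\Sigma$, let $\theta_{\Sigma'}$ be the character of the group algebra $\mathbb{T}[\prod_{v\in\Sigma'}\cT_v^0]$ given by $\theta_\rho$ and $\chi$. By Theorem \ref{criterion}, $\theta_\Sigma$ occurs in $H^*(\widetilde{J})$. By Lemma \ref{pgroup}, it occurs in $H^i(J)$ for some $i$.

\subsubsection{}
For $\Sigma'\subset\Sigma$, let $J_{\Sigma'}$ be obtained from $J$ by replacing $J_v$ with $K_0(v^{2c_v})$ for every $v\in\Sigma\setminus\Sigma'$. We show by descending induction on $\Sigma'$ that $\theta_{\Sigma'}$ occurs in $H^i(J_{\Sigma'})$. We have just proved this for $\Sigma'=\Sigma$.

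Assume it for $\Sigma'$, let $v\in\Sigma'$, and put $\Sigma''=\Sigma'\setminus\{v\}$. The space $W=H^i(J_{\Sigma'})_{\theta_{\Sigma''}}$ contains a non-zero vector on which $\cT_v^0$ acts by $\chi_v$. By \eqref{nonquadratic}, the square of some element of $\cT_v^0$ acts non-trivially on $W$. Lemma \ref{newvector} shows that $\theta_{\Sigma''}$ occurs in $H^i(J_{\Sigma''})$, which completes the induction.

The level $J_\emptyset$ is conjugate to $K_0(\fn(\rho))$, and $\theta_\emptyset=\theta_\rho$. So $\rho$ is modular of level $\fn(\rho)$, and Proposition \ref{degree} gives the assertion on the degree.
\end{proof}

\end{document}
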